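\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\tori}{\mathcal{T}}
\newcommand{\pieces}{\mathcal{J}}
\newcommand{\Area}{\mathrm{Area}}

\title[Finiteness of dominated three-manifolds]
{Finiteness of dominated three-manifolds\\ via small characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yi Liu's theorem that a closed orientable
$3$--manifold admits maps of nonzero degree to only finitely many irreducible
non-geometric $3$--manifolds. One estimate for integral first cohomology
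classes, obtained by counting triangles in covering spaces, bounds both the
geometric pieces of the target and their gluings. The earlier finiteness
theorems for the pieces are not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ and $N$ denote closed connected oriented $3$--manifolds. If some
map $M\to N$ has nonzero degree, then $M$ is said to \emph{dominate} $N$. The
purpose of this paper is to give a simpler proof of the following theorem.

\begin{theorem}[Liu \cite{Li}]\label{main}
For every $M$, the irreducible non-geometric $3$--manifolds dominated by $M$ fall
into finitely many homeomorphism types.
\end{theorem}

The problem goes back to Y.~Rong \cite[Problem 3.100]{Ki}. T.~Soma proved
finiteness for hyperbolic targets \cite{So2}, and then for the hyperbolic pieces
of arbitrary targets \cite{So3}. M.~Boileau, H.~Rubinstein and S.~Wang \cite{BRW}
bounded the Seifert fibered pieces, by studying the guts and the Thurston norm of
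$M$ cut along incompressible surfaces. Starting from these results, Liu bounded
the gluings. He also combined Theorem~\ref{main} with results on geometric
targets to answer Rong's question and a question of \cite{BRW}; we do not revisit
those deductions. We know of no proof of Theorem~\ref{main} other than Liu's.

Our proof rests on one estimate (Proposition~\ref{domination}). For certain
regions $W$ of the target, $H^1(W;\QQ)$ is spanned by integral classes which pair
boundedly with all suitable $2$--forms of unit norm. For example, let $W$ be a
neighborhood of a torus between two Seifert fibered pieces, with fibers $\lambda$
and $\lambda'$. Each fiber is Poincar\'e dual to an area form in a cusp of the
corresponding base. So there are two independent homomorphisms
$\xi_1,\xi_2\colon H_1(W)\to\ZZ$ with bounded values on $\lambda$ and $\lambda'$.
The intersection number $\lambda\cdot\lambda'$ divides
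$\xi_1(\lambda)\xi_2(\lambda')-\xi_1(\lambda')\xi_2(\lambda)\neq0$, and is
therefore bounded. Other choices of $W$ bound the Margulis tubes, the base
orbifolds and the Euler numbers just as directly.

The plan of combining a $2$--skeleton of bounded area, a spanning set of cycles
with bounded coefficients, and Poincar\'e duality is Liu's. It builds on work of
Agol and Liu \cite{AL}, White \cite{Wh} and Cooper \cite{Co}. In particular,
Lemma~\ref{linear} is a matrix version of \cite[Lemma 3.4]{AL} and of its
counterpart in \cite{Li}. Our treatment of tubes is in the spirit of
\cite{Wh,AL}, and our bound on base orbifolds parallels the use of the Thurston
norm in \cite{BRW}. Projecting a simplex to its center in the Bass--Serre tree is
a device from bounded cohomology \cite{BBF}.

The simplification comes from three changes. First, we work in the covering space
of which $W$ is a core. There we can use whole triangles and need to straighten
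only edges. This removes normal position, handle complexes and the reduction to
loopless graphs. Second, the $2\times2$ determinant above replaces the distortion
invariants of \cite{Li} and the finiteness theorem for sums of quadratic forms.
Third, the same estimate bounds the pieces, so nothing from
\cite{So2,So3,BRW,AL,Li} is used.

Section~\ref{Sec-background} lists the standard facts that we assume.
Section~\ref{Sec-characters} defines regions and their small characters.
Section~\ref{Sec-finiteness} shows that having enough small characters implies
finiteness. Section~\ref{Sec-domination} constructs such characters from a map of
nonzero degree and proves Theorem~\ref{main}. Section~\ref{Sec-conclusion}
contains some final remarks.

\section{Background}\label{Sec-background}

In this section, we fix notation and state the results to be quoted. From now on,
$N$ is irreducible and non-geometric.

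\subsection{Geometric decomposition}
By geometrization (see \cite[Chapter 1]{AFW}), $N$ contains a nonempty finite
union $\tori$ of disjoint $\pi_1$--injective tori and Klein bottles with the
following properties. Cutting along $\tori$ gives a compact manifold $\pieces$
bounded by tori, whose components are the \emph{pieces}. We have
$N=\pieces/\phi$ for a free involution $\phi$ of $\partial\pieces$, and the Klein
bottles come from the tori $T$ with $\phi T=T$. The interior of each piece $J$
either is a complete hyperbolic manifold of finite volume, or is Seifert fibered
over a complete hyperbolic $2$--orbifold of finite area. We fix these structures
and write $O_J$ for the hyperbolic manifold or orbifold. If $T$ and $\phi T$ both
lie in Seifert fibered pieces, then $\phi$ does not match their fiber slopes.

Each torus $T\subset\partial J$ corresponds to a cusp of $O_J$. Take the closed
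cusp neighborhood whose horospherical boundary has shortest essential loop of
length $1/2$. By Shimizu's lemma, these neighborhoods are embedded and disjoint.
In dimension two they have area $1/2$. The closure in $J$ of the preimage of this
neighborhood is a collar $E_T\cong T\times[0,\infty]$. We parametrize it so that
the \emph{collar lines} $\{p\}\times[0,\infty)$ project to geodesic rays.

For a Seifert fibered piece $J$, put $\hat J=J$ if $O_J$ is orientable. Otherwise
let $\hat J$ be the double cover induced by the orientation cover of $O_J$. The
collars $E_T$ lift homeomorphically to $\hat J$. Since $\partial J\neq\emptyset$,
the ordinary fiber $\lambda$ is nonzero in $H_1(\hat J;\QQ)$.

\subsection{Standard facts}\label{Subsec-facts}
\begin{itemize}
\item[(F1)] If $M$ dominates $N$, then the total volume of the hyperbolic pieces
of $N$ is at most $v_3\|M\|$. Here $\|M\|$ is the simplicial volume and $v_3$ is
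the volume of the regular ideal tetrahedron \cite{Gr,So1}.

\item[(F2)] For every $R$ there is an $\epsilon>0$ such that, in an orientable
hyperbolic $3$--manifold of finite volume, every primitive closed geodesic
shorter than $\epsilon$ is the core of an embedded tube of radius $R$ \cite{BM}.

\item[(F3)] For all $V,\epsilon>0$, only finitely many complete orientable
hyperbolic $3$--manifolds have volume at most $V$ and no closed geodesic shorter
than $\epsilon$ (J{\o}rgensen--Thurston; see \cite[Chapter E]{BP}).

\item[(F4)] Let $J$ be a Seifert fibered piece. On each boundary torus $T$,
choose a slope $s_T$ meeting the fiber once. Up to homeomorphism, $J$ with these
slopes is determined by its base orbifold, the invariants
$\beta_j/\alpha_j\in\QQ/\ZZ$ of its singular fibers, and a relative Euler number
$e\in\QQ$, which satisfies $e\equiv-\sum\beta_j/\alpha_j \bmod\ZZ$. Moreover, the
lifts of the $s_T$ to $\hat J$, suitably oriented, add up to $ke\lambda$ in
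$H_1(\hat J;\QQ)$, where $k$ is the degree of $\hat J\to J$. This is Seifert's
classification \cite[Section 1]{NR}, applied to the filling of $J$ along the
$s_T$.
\end{itemize}

\section{Small characters}\label{Sec-characters}

In this section, we introduce the regions of $N$ and a way to measure their
integral cohomology classes.

\subsection{Regions}
Let $G=\pi_1(N)$ act on the universal cover $\tilde N$. The preimage of $\tori$
is a union of planes, called \emph{walls}. The components of its complement are
the \emph{chambers}, and the dual graph is a tree. For a chamber $C$ over a piece
$J$, the map $\mathrm{int}(J)\to O_J$ lifts to a map $\pi_C\colon C\to\HH_C$,
where $\HH_C$ is a copy of $\HH^3$ or $\HH^2$.

The walls $P$ adjacent to $C$ correspond bijectively to the parabolic points of
$\HH_C$. We extend $\pi_C$ to all of $\tilde N$ by sending $P$, and everything
that $P$ separates from $C$, to the corresponding parabolic point. The chosen
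cusp neighborhoods lift to disjoint closed horoballs $B_{C,P}\subset\HH_C$. Put
$U_{C,P}=\pi_C^{-1}(B_{C,P})\subset C$.

\begin{definition}
A \emph{region} of $N$ is a compact $3$--manifold $W$ of one of the following
kinds, together with its natural map to $N$.
\begin{itemize}
\item A \emph{tube} is an embedded closed metric neighborhood of a simple closed
geodesic in a hyperbolic piece.
\item The \emph{edge region} $W_T$ of a torus $T\subset\partial\pieces$ is
obtained by gluing disjoint copies of $E_T$ and $E_{\phi T}$ by $\phi$.
\item The \emph{vertex region} $W_J$ of a Seifert fibered piece $J$ is obtained
from $\hat J$ by gluing a copy of $E_{\phi T}$ to each boundary torus over $T$,
for every $T\subset\partial J$.
\end{itemize}
\end{definition}

The map $W\to N$ is $\pi_1$--injective and at most four-to-one. The universal
cover $\tilde W$ embeds in $\tilde N$. In the three cases, it is respectively a
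neighborhood of a geodesic in a chamber, a set
$$\tilde W_P=U_{C,P}\cup P\cup U_{C',P},$$
where $C,C'$ are the chambers adjacent to a wall $P$, or a set
$$\tilde W_C=C\cup\bigcup_{P\text{ adjacent to }C}\tilde W_P.$$
The group $H=\pi_1(W)$ has index at most two in the $G$--stabilizer of that
geodesic, wall or chamber. We regard $W=\tilde W/H$ as a submanifold of the
covering space $N_H=\tilde N/H$. The inclusion $W\subset N_H$ is an isomorphism
on fundamental groups.

\subsection{Horizontal forms}
Let $\omega$ be a closed $2$--form with compact support in the interior of $W$,
disjoint from the preimage of $\tori$. Lift it to $\tilde W$ and extend by zero
to $\tilde N$. We call $\omega$ \emph{horizontal} if on each chamber $C$ the
result is $\pi_C^*\omega_C$ for a closed form $\omega_C$ on $\HH_C$. Let
$\|\omega\|$ be the supremum of the pointwise hyperbolic norms of the $\omega_C$,
and let $[\omega]\in H_1(W;\RR)$ be the Poincar\'e dual of $\omega$.

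\begin{definition}
A \emph{character} of $W$ is a class $\xi\in H^1(W;\ZZ)$. It is
\emph{$A$--small} if
$$|\xi([\omega])|\leq A\,\|\omega\|$$
for every horizontal form $\omega$ on $W$. We say that $N$ is
\emph{$A$--controlled} if $H^1(W;\QQ)$ is spanned by $A$--small characters for
every region $W$.
\end{definition}

\begin{lemma}\label{test}
Let $\xi$ be an $A$--small character of a region $W$.
\begin{enumerate}
\item If $W$ is a tube with core $\gamma$ and radius $R$, then
$2\pi(\cosh R-1)\,|\xi(\gamma)|\leq A$.
\item If $W=W_J$, then $\Area(O_J)\,|\xi(\lambda)|\leq A$.
\item Let $W$ be an edge or vertex region containing a copy of a collar $E_T$,
and let $\gamma\in H_1(T)$. If $T$ lies in a Seifert fibered piece and $\gamma$
is the fiber, then $|\xi(\gamma)|\leq2A$. If $T$ lies in a hyperbolic piece, then
$|\xi(\gamma)|\leq cA$, where $c$ depends only on that piece and on $\gamma$.
\end{enumerate}
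\end{lemma}

\begin{proof}
Below, $h$ is a compactly supported cutoff function with values in $[0,1]$, which
we let increase to $1$.

For (1), use cylindrical coordinates and take
$\omega=h(r)\sinh r\,dr\wedge d\theta$. It is closed and has norm at most $1$.
Integrating over a meridian disk shows that
$[\omega]=\pm\big(2\pi\int_0^R h(r)\sinh r\,dr\big)\gamma$.

For (2), let $\omega$ be the pull-back of $h$ times the area form of the base of
$\hat J$. Then $\|\omega\|\leq1$ and $[\omega]=\pm(\int h)\lambda$. The same
construction in a cusp of area $1/2$ gives the Seifert fibered case of (3).

In the hyperbolic case of (3), fix any closed $2$--form which is compactly
supported in the interior of $E_T$ and dual to $\gamma$. Take $c$ to be its norm.
\end{proof}

\section{Small characters and finiteness}\label{Sec-finiteness}

In this section, we establish the following finiteness criterion.

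\begin{proposition}\label{finiteness}
Let $A>0$. Up to homeomorphism, there are only finitely many $A$--controlled
manifolds $N$ which have at most $A$ pieces and whose hyperbolic pieces have
volume at most $A$.
\end{proposition}

For the rest of the section, $N$ is such a manifold. The words \emph{bounded} and
\emph{finitely many} refer to bounds that depend only on $A$.

\subsection{The pieces}
For each Seifert fibered piece $J$, choose an $A$--small character $\xi_J$ of
$W_J$ with $\xi_J(\lambda)\neq0$. This is possible because $\lambda\neq0$ in
$H_1(W_J;\QQ)$.

\begin{lemma}\label{pieces}
There are finitely many possibilities for each hyperbolic piece, and for the
topological type of the base orbifold of each Seifert fibered piece.
\end{lemma}

\begin{proof}
Every tube has an $A$--small character whose value on the core is a nonzero
integer. So its radius is bounded, by Lemma~\ref{test}(1). By (F2), the lengths
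of closed geodesics in hyperbolic pieces are bounded away from zero, and (F3)
applies.

If $J$ is Seifert fibered, then $\xi_J(\lambda)$ is a nonzero integer.
Lemma~\ref{test} gives $\Area(O_J)\leq A$ and $|\xi_J(\lambda)|\leq2A$. A
singular fiber $\gamma$ of order $\alpha$ lifts to $\hat J$, where
$\lambda=\pm\alpha\gamma$ in homology. Hence $\alpha$ divides $\xi_J(\lambda)$,
and $\alpha\leq2A$. Finally, the Gauss--Bonnet formula bounds the genus of $O_J$
and its numbers of cusps and cone points.
\end{proof}

\subsection{The gluings}
On each boundary torus of each of the finitely many possible hyperbolic pieces,
fix a basis of the first homology, and call its elements \emph{marked}. On a
boundary torus of a Seifert fibered piece, mark the fiber, with either
orientation. For $T\subset\partial\pieces$, let $S_T\subset H_1(T)$ consist of
the marked classes of $T$ and the $\phi_*$--images of the marked classes of
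$\phi T$. Then $\phi_*S_T=S_{\phi T}$. Since fibers are not matched, $S_T$ spans
$H_1(T;\QQ)$.

By Lemma~\ref{test}(3), there is a constant $L=L(A)$ such that
\begin{equation}\label{marked}
|\xi(\mu)|\leq L\quad\text{for all }\mu\in S_T.
\end{equation}
Here $\xi$ is any $A$--small character of $W_T$, or of a vertex region $W_J$ with
$T\subset\partial J$. In the latter case $\mu$ is lifted to any torus of
$\partial\hat J$ over $T$.

\begin{lemma}\label{intersection}
For all $\mu,\mu'\in S_T$, we have $|\mu\cdot\mu'|\leq2L^2$.
\end{lemma}

\begin{proof}
Take independent $A$--small characters $\xi_1,\xi_2$ of $W_T\simeq T$. The
determinant $\delta$ of $(\xi_1,\xi_2)\colon H_1(T)\to\ZZ^2$ is a nonzero
integer, and
$$|\delta|\,|\mu\cdot\mu'|
=|\xi_1(\mu)\xi_2(\mu')-\xi_1(\mu')\xi_2(\mu)|\leq2L^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{finiteness}]
We choose a basis of each $H_1(T)$, called its \emph{frame}. In a hyperbolic
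piece, take the marked basis. In a Seifert fibered piece, let $\lambda$ be the
marked fiber and pick $\mu\in S_T$ independent of it. Complete $\lambda$ to a
basis $(s_T,\lambda)$, and write $\mu=ps_T+q\lambda$ with $p\neq0$. Adding a
multiple of $\lambda$ to $s_T$, we arrange that $|q|<|p|$. Since
$s_T=(\mu-q\lambda)/p$, in both cases every frame vector has the form
\begin{equation}\label{frame}
a\mu+a'\mu',\qquad \mu,\mu'\in S_T,\quad |a|,|a'|\leq1.
\end{equation}

Up to sign, the matrix entries of $\phi_*\colon H_1(T)\to H_1(\phi T)$ in these
frames are the numbers $\phi_*x\cdot y$, where $x$ and $y$ are frame vectors. By
\eqref{frame} and Lemma~\ref{intersection}, they are at most $8L^2$ in absolute
value.

Next, let $J$ be a Seifert fibered piece with $b$ boundary tori, and let $e$ be
its Euler number relative to the $s_T$. By \eqref{marked} and \eqref{frame}, the
value of $\xi_J$ on each of the $kb$ lifts of the $s_T$ is at most $2L$ in
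absolute value. Applying $\xi_J$ to the relation in (F4) gives
$$|e|\leq|e\,\xi_J(\lambda)|\leq2Lb.$$
By Lemma~\ref{pieces}, both $b$ and the denominator of $e$ are bounded. So (F4)
leaves finitely many homeomorphism types for $J$ together with its frames. The
same holds for hyperbolic pieces by construction.

Thus there are finitely many possibilities for the framed manifold $\pieces$, for
the permutation of its boundary tori by $\phi$, and for the matrices of $\phi_*$.
If $\phi T\neq T$, the matrix determines the gluing up to isotopy. If
$\phi T=T$, passing to the quotient amounts to attaching a twisted interval
bundle over the Klein bottle. Its two fiber slopes form a basis of the homology
of its boundary, and they are attached along the two eigendirections of $\phi_*$.
So the matrix leaves finitely many choices here as well. Hence there are finitely
many possibilities for $N$.
\end{proof}

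\section{Domination and small characters}\label{Sec-domination}

In this section, we prove the main estimate and deduce Theorem~\ref{main}.

\begin{proposition}\label{domination}
Suppose that $M$ has a triangulation with $t$ triangles, and that
$f\colon M\to N$ has nonzero degree. Then $N$ has at most $t$ pieces, and $N$ is
$A$--controlled for $A=4\pi t\cdot3^{4t+2}$.
\end{proposition}

Let $\bar M\to M$ be the pull-back of $\tilde N\to N$ by $f$. It is a possibly
disconnected covering with deck group $G$, and we give it the lifted
triangulation. For a region $W$ with group $H$, put $M_H=\bar M/H$. We also write
$f$ for the equivariant lift $\bar M\to\tilde N$ and for the induced proper map
$M_H\to N_H$.

\subsection{Straightening the edges}
For a vertex $x$ of $\bar M$ and a chamber $C$, put $x_C=\pi_C(f(x))$. Let
$[x_C,y_C]$ denote the geodesic from $x_C$ to $y_C$, including its possibly ideal
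endpoints. It is a single point if $x_C=y_C$.

\begin{lemma}\label{straight}
After a homotopy, $f$ is piecewise smooth, sends vertices into chambers, and
satisfies $\pi_C(f(xy))\subset[x_C,y_C]$ for every edge $xy$ of $\bar M$ and
every chamber $C$.
\end{lemma}

\begin{proof}
Move the images of the vertices off $\tori$. For an edge $xy$, let
$C_0,\dots,C_n$ be the chambers on the geodesic of the dual tree from $f(x)$ to
$f(y)$. Lift each $[x_{C_i},y_{C_i}]$ to a path in the closure of $C_i$ which
follows collar lines near the walls. We let the first path start at $f(x)$ and
the last one end at $f(y)$, moving along fibers if necessary. Join consecutive
paths by an arc in their common wall. The resulting path has the required
projections, since $\pi_C$ is constant on it for every other chamber $C$. As
$\tilde N$ is simply connected, it is homotopic to $f(xy)$ relative to the
endpoints. Do this for one edge in each $G$--orbit, and extend the homotopy over
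$M$.
\end{proof}

We assume from now on that $f$ has these properties. For a triangle $\sigma=xyz$
of $\bar M$, let $\Delta_C(\sigma)$ be the geodesic triangle in $\HH_C$ with
vertices $x_C,y_C,z_C$. Its area is at most $\pi$. The \emph{center} $C(\sigma)$
is the median, in the dual tree, of the chambers containing $f(x),f(y),f(z)$. If
$C\neq C(\sigma)$, then some wall adjacent to $C$ separates two of these three
points from $C$. In that case one side of $\Delta_C(\sigma)$ is a single ideal
point.

\subsection{Two estimates for triangles}
Fix a region $W$ with group $H$.

\begin{lemma}\label{area}
Let $\omega$ be a horizontal form on $W$. For every triangle $\sigma$ of
$\bar M$,
\begin{equation}\label{center}
\int_\sigma f^*\omega=\int_{\Delta_{C(\sigma)}(\sigma)}\omega_{C(\sigma)}.
\end{equation}
Moreover, summing over all triangles $\tau$ of $M_H$,
$$\sum_\tau\Big|\int_\tau f^*\omega\Big|\leq4\pi t\,\|\omega\|.$$
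\end{lemma}

\begin{proof}
Each $\omega_C$ vanishes on a family of disjoint horoballs, one at every
parabolic point. A primitive of $\omega_C$ is exact on each of them. Subtracting
the differentials of cut-off functions, we obtain a primitive $\eta_C$ which
vanishes on smaller horoballs. Then $\pi_C^*\eta_C$ extends by zero to a smooth
form on $\tilde N$. By Stokes' theorem and Lemma~\ref{straight},
$$\int_\sigma f^*\pi_C^*\omega_C=\int_{\partial\Delta_C(\sigma)}\eta_C
=\int_{\Delta_C(\sigma)}\omega_C.$$
This vanishes for $C\neq C(\sigma)$, so summing over $C$ gives \eqref{center}.

The triangles of $M_H$ over a given triangle of $M$ are the images of the
$g\sigma$, for one lift $\sigma$ and $Hg\in H\backslash G$. Put $C=C(\sigma)$. By
\eqref{center}, the corresponding integrals are those of the forms
$(g^*\omega)_C$ over the single triangle $\Delta_C(\sigma)$. Since $W\to N$ is at
most four-to-one, at most four of these forms are nonzero at any point. So the
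absolute values of their integrals add up to at most $4\pi\|\omega\|$.
\end{proof}

Call a simplex of $M_H$ \emph{active} if its image meets $W$. There are finitely
many active simplices, because $f$ is proper.

\begin{lemma}\label{count}
At most $4t$ triangles of $M_H$ have three active edges.
\end{lemma}

\begin{proof}
Fix a triangle $\sigma$ of $\bar M$. Call a subset of $\tilde N$
\emph{surrounded} if it meets the images of all three edges of $\sigma$. The
triangle $g\sigma$ projects to one with three active edges exactly when
$g^{-1}\tilde W$ is surrounded. The geodesic, wall or chamber defining a
translate of $\tilde W$ accounts for at most two cosets $Hg$. So it suffices to
show that at most two translates are surrounded.

Let $\mathcal B$ be either the family of all the horoballs $B_{C,P}$, or the
family of all lifts of one tube. We claim that $\pi_C^{-1}(B)$ is surrounded for
at most one $B\in\mathcal B$, where $C$ denotes the chamber with $B\subset\HH_C$.
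Indeed, for such a $B$, all three sides of $\Delta_C(\sigma)$ meet $B$. No side
is then an ideal point, so $C=C(\sigma)$. Two distinct members of $\mathcal B$ in
$\HH_C$ are strictly separated by a hyperplane, namely the bisector of their
common perpendicular. Two vertices of $\Delta_C(\sigma)$ lie in the closure of
one half-space, and the side joining them misses the member in the other
half-space. This proves the claim, and with it the case of tubes.

Suppose that $\tilde W_P$ is surrounded. At least two vertices of $\sigma$ are
mapped to the same side of $P$. Let $C$ be the chamber adjacent to $P$ on that
side. Every edge of $\sigma$ has an endpoint mapped to that side, and a path from
there to $\tilde W_P$ must meet $U_{C,P}$. So $U_{C,P}$ is surrounded. By the
claim, there is at most one such wall $P$.

Finally, suppose that $\tilde W_C$ is surrounded and $C\neq C(\sigma)$. Some wall
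$P$ adjacent to $C$ separates the images of two vertices from $C$. Every edge has
one of these vertices as an endpoint, and a path from its image to $\tilde W_C$
must meet $\tilde W_P$. So $P$ is the unique wall of the previous paragraph, and
$C$ is the chamber adjacent to $P$ on the side containing at most one vertex.
Together with $C(\sigma)$, this leaves at most two choices for $C$.
\end{proof}

\subsection{Chains with bounded coefficients}

\begin{lemma}\label{linear}
Let $D$ be a finite matrix with entries $0,\pm1$. Suppose that every column has
at most three nonzero entries, and that at most $m$ columns have three. Then the
kernel of $D$ over $\QQ$ is spanned by integer vectors whose entries are at most
$3^{m+2}$ in absolute value.
\end{lemma}

\begin{proof}
The kernel is spanned by its nonzero vectors of minimal support. Let $z$ be one
of them, and keep only the $n$ columns in its support. The kernel is now the line
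$\QQ z$, which is cut out by $n-1$ independent rows. Let $r_i$ be the numbers of
nonzero entries in these rows. Since no coordinate of $z$ vanishes, $r_i\geq2$.
Counting by columns gives $\sum r_i\leq2n+m$, so $\sum(r_i-2)\leq m+2$.

A row with $r_i=2$ says that two unknowns agree up to sign. Use all such rows to
eliminate unknowns. The remaining system still has a line of solutions. Its
equations come from the rows with $r_i\geq3$, and have integer coefficients whose
absolute values add up to at most $r_i\leq3^{r_i-2}$. By Cramer's rule, it has a
nonzero integer solution whose entries are minors, up to sign. They are therefore
bounded by $\prod3^{r_i-2}\leq3^{m+2}$. Each eliminated unknown equals one of
these entries up to sign.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Proposition~\ref{domination}]
Let $W$ be a region with group $H$. Let $Z$ be the space of rational $2$--chains
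formed from the active triangles of $M_H$ whose boundary has coefficient zero on
every active edge. For $z\in Z$, the image of $\partial z$ misses $W$. So $z$
determines a class
$$\xi_z=[f_*z]\in H_2(N_H,N_H\setminus W;\QQ)\cong H^1(W;\QQ).$$
This class is integral when $z$ is. For every horizontal form $\omega$,
\begin{equation}\label{pairing}
\xi_z([\omega])=\pm\int_zf^*\omega.
\end{equation}

The linear map $z\mapsto\xi_z$ is onto. Indeed, any class in $H^1(W;\QQ)$ is the
restriction of some $\alpha\in H^1(N_H;\QQ)$. Represent $f^*\alpha\frown[M_H]$ by
a locally finite simplicial $2$--cycle $\zeta$. The proper map $M_H\to N_H$ has
degree $d=\deg f$, so
$$f_*[\zeta]=d\,\alpha\frown[N_H]$$
in locally finite homology. Delete the inactive triangles from $\zeta$. These
miss $f^{-1}(W)$ and have no active edges. So we obtain a chain $z\in Z$ with
$\xi_z=d\,\alpha|_W$, and $d\neq0$.

Now $Z$ is the kernel of the incidence matrix whose columns are the active
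triangles and whose rows are the active edges. By Lemmas~\ref{count} and
\ref{linear}, it is spanned by integral chains $z$ with coefficients at most
$3^{4t+2}$ in absolute value. For these chains, \eqref{pairing} and
Lemma~\ref{area} give
$$|\xi_z([\omega])|\leq3^{4t+2}\cdot4\pi t\,\|\omega\|.$$
Hence $N$ is $A$--controlled.

To count the pieces, let $J$ be one of them and take $T\subset\partial J$. The
proof of Lemma~\ref{test}(3) provides a horizontal form $\omega$ on $W_T$,
supported in $E_T$, with $[\omega]\neq0$. Some $\xi_z$ is nonzero on $[\omega]$.
By \eqref{pairing} and \eqref{center}, the center of some triangle of $\bar M$
lies over $J$. The centers form at most $t$ orbits under $G$, so there are at
most $t$ pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Triangulate $M$ with $t$ triangles, and put
$$A=\max\{4\pi t\cdot3^{4t+2},\ v_3\|M\|\}.$$
By Proposition~\ref{domination} and (F1), every irreducible non-geometric
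manifold dominated by $M$ satisfies the hypotheses of
Proposition~\ref{finiteness} with this constant.
\end{proof}

\section{Conclusion}\label{Sec-conclusion}

The proof gives explicit bounds on the Seifert fibered part of a target. With
$A=4\pi t\cdot3^{4t+2}$, every singular fiber has order at most $2A$. The fibers
on the two sides of a cutting torus have intersection number at most $8A^2$ in
absolute value. These bounds are exponential in $t$, and they suggest a counting
problem.

\begin{question}
Is there a constant $c$ such that every closed orientable $3$--manifold
triangulated with $t$ triangles dominates at most $t^{ct}$ homeomorphism types of
irreducible non-geometric $3$--manifolds?
\end{question}

\end{document}
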